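\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rtheorem}{Main Theorem}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\Tr{\mathrm{Tr}}
\def\F{\mathbb{F}}
\def\K{\mathcal{K}}

\title{A short proof of the extension theorem for pseudo-arcs in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $(n-1)$-spaces of $\PG(3n-1,q)$, no three of which lie in a hyperplane, is a {\em pseudo-arc}. Field reduction turns a conic of $\PG(2,q^n)$ into such a family, called a {\em pseudo-conic}.

Penttila and Van de Voorde showed that, for $q$ odd, a pseudo-arc lies in a pseudo-conic as soon as it is larger than the second largest complete arc of $\PG(2,q^n)$ and its projection from one of its elements lies in a Desarguesian spread. We derive this directly from Segre's theorem on ovals, using only linear algebra and the fact that a non-zero binary form of degree $d$ has at most $d$ zeros on the projective line.
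\end{abstract}

\section{Introduction}

Let $q$ be a prime power and write $F=\F_{q^n}$. We use the same symbol for a projective subspace and its underlying vector space. A set of $(n-1)$-spaces of $\PG(3n-1,q)$ is a {\em pseudo-arc} if no hyperplane contains three of them. For $n=1$, a pseudo-arc with $s$ elements is an {\em $s$-arc}. All conics in this paper are non-singular.

Once the vector space underlying $\PG(kn-1,q)$ is identified $\F_q$-linearly with $F^k$, each point of $\PG(k-1,q^n)$ becomes an $(n-1)$-space of $\PG(kn-1,q)$. This is {\em field reduction}. A set that arises, for some such identification, from all points of $\PG(1,q^n)$ is a {\em Desarguesian spread} of $\PG(2n-1,q)$, and one that arises from a conic of $\PG(2,q^n)$ is a {\em pseudo-conic}. An arc is {\em complete} if no point can be added to it, and $m_2'(q)$ stands for the second largest of the sizes of complete arcs of $\PG(2,q)$.

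Our aim is a short proof of the following result of Penttila and Van de Voorde \cite{PV}.

\begin{rtheorem}
Let $q$ be odd and let $\K=\{K_1,\ldots,K_s\}$ be a pseudo-arc in $\PG(3n-1,q)$ with $s>m_2'(q^n)$. Suppose that, for some $i$, the spaces $\langle K_i,K_j\rangle/K_i$, $j\neq i$, belong to a Desarguesian spread of $\PG(3n-1,q)/K_i$. Then $\K$ is contained in a pseudo-conic.
\end{rtheorem}

This is the statement given in the abstract of \cite{PV} and proved in Section 7 of that paper (see also Remark \ref{strict}). The case $s=q^n+1$ is due to Casse, Thas and Wild \cite{Casse}, who used a theorem of Chen and Kaerlein \cite{Chen} on Laguerre planes. The general result is quoted in later work such as \cite{AB}, but we know of no proof other than the original one. That proof attaches $q^{3n}-q^{2n}$ conics to $\K$ and shows by counting that they share a tangent line. It then builds a Laguerre near-plane, completes it to a Miquelian Laguerre plane by a theorem of Steinke \cite{Steinke}, and recovers the pseudo-conic from the automorphism group of that plane.

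We keep two ideas from this earlier work. The first, which goes back to \cite{Chen}, is to apply Segre's theorem to auxiliary planar arcs. The second, from \cite{PV}, is to show that the resulting conics have a common tangent. The simplification comes from writing these arcs so that they depend {\em additively} on a parameter $u\in F$. The common tangent can then be read off from one polynomial identity, and it follows at once that $\K$ is the field reduction of one of the arcs. No Laguerre planes, near-planes or automorphism groups are needed.

Section 2 recalls what we need about the plane, and Section 3 constructs the auxiliary arcs. The main theorem is proved in Section 4.

\section{Large arcs and conics}

The only result that we quote is the following classical one. The bound is due to Bose and the case of equality to Segre.

\begin{theorem}{\rm\cite{Bose,Segre}}\label{segre}
For $q$ odd, an arc of $\PG(2,q)$ has at most $q+1$ points, and the arcs with $q+1$ points are exactly the conics.
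\end{theorem}

The hypotheses on $s$ and on the parity of $q$ are used only in the next lemma.

\begin{lemma}\label{size}
Let $q$ be odd and $s>m_2'(q^n)$. Then every $s$-arc of $\PG(2,q^n)$ lies on a conic. If $n\geq 2$, then also $s\geq 6$.
\end{lemma}

\begin{proof}
A complete arc containing an $s$-arc has more than $m_2'(q^n)$ points. It therefore has the largest possible size, and is a conic by Theorem \ref{segre}.

If $n\geq 2$, then $q^n\geq 9$. The secants of an arc with at most four points cover at most $6(q^n+1)<q^{2n}+q^n+1$ points, so such an arc is not complete. Hence $m_2'(q^n)\geq 5$.
\end{proof}

A conic of $\PG(2,q^n)$ through $(0,0,1)$ has an equation
\begin{equation}\label{conic}
Z\,L(X,Y)=Q(X,Y),
\end{equation}
where $L$ is a linear form and $Q$ is a quadratic form. Since the conic is non-singular, $L\neq 0$ and $L$ does not divide $Q$. The line $L=0$ is the tangent at $(0,0,1)$. Every other point $(a,b,c)$ of the conic thus satisfies $L(a,b)\neq 0$ and $c=Q(a,b)/L(a,b)$.

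\section{Planar arcs from pseudo-arcs}

Let $\K=\{K_1,\ldots,K_s\}$, $s\geq 4$, be a pseudo-arc of $\PG(3n-1,q)$ whose projection from $K_s$ lies in a Desarguesian spread. We first choose coordinates. A similar standard form is used for additive codes in \cite{AB}.

The underlying vector space is $V=K_1\oplus K_2\oplus K_s$. Identify $K_1\oplus K_2\cong V/K_s$ with $F^2$ so that the spread consists of the one-dimensional $F$-subspaces, and identify $K_s$ with $F$ in any $\F_q$-linear way. Then $V=F^3$ and $K_s=\{(0,0,z)\mid z\in F\}$. For $i<s$, the projection along $K_s$ maps $K_i$ bijectively onto a spread element $F(a_i,b_i)$. Hence
\begin{equation}\label{coord}
K_i=\{(a_it,\,b_it,\,f_i(t))\mid t\in F\}
\end{equation}
for some $\F_q$-linear map $f_i:F\to F$. Since $K_i,K_j,K_s$ span $V$ for $i<j<s$, the pairs $(a_i,b_i)$ represent $s-1$ distinct points of $\PG(1,q^n)$.

By construction, $f_1=f_2=0$. The map $f_3$ is bijective, because $K_3$ meets $K_1\oplus K_2$ trivially. Replacing the third coordinate $z$ by $f_3^{-1}(z)$, we may assume that $f_3$ is the identity.

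Let $\Tr$ be the trace from $F$ to $\F_q$. The bilinear form $(u,t)\mapsto\Tr(ut)$ is non-degenerate, so $f_i$ has an adjoint: the unique $\F_q$-linear map $g_i:F\to F$ with
\begin{equation}\label{adj}
\Tr(u\,f_i(t))=\Tr(g_i(u)\,t)\quad\mbox{for all }u,t\in F.
\end{equation}
In particular,
\begin{equation}\label{norm}
g_1(u)=g_2(u)=0\quad\mbox{and}\quad g_3(u)=u.
\end{equation}

\begin{lemma}\label{arcs}
For every non-zero $u\in F$, the set
$$A_u=\{(a_i,b_i,g_i(u))\mid i<s\}\cup\{(0,0,1)\}$$
is an $s$-arc of $\PG(2,q^n)$.
\end{lemma}

\begin{proof}
The points $(a_i,b_i)$ of $\PG(1,q^n)$ are distinct, so $A_u$ has $s$ points and a line through $(0,0,1)$ contains at most one further point of $A_u$.

Any other line $\ell$ has an equation $Z=\alpha X+\beta Y$. The $\F_q$-linear form
$$\varphi(x,y,z)=\Tr(uz-\alpha x-\beta y)$$
on $V$ is non-zero, since $u\neq 0$. By (\ref{adj}),
$$\varphi(a_it,b_it,f_i(t))=\Tr\big((g_i(u)-\alpha a_i-\beta b_i)\,t\big).$$
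So if $(a_i,b_i,g_i(u))$ lies on $\ell$, then $K_i$ lies in the hyperplane $\varphi=0$. As $\K$ is a pseudo-arc, this happens for at most two values of $i$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section 3. The next statement holds in every characteristic.

\begin{theorem}\label{rigid}
If $s\geq 6$ and each of the arcs $A_u$, $u\neq 0$, lies on a conic, then $\K$ is the field reduction of $A_1$. In particular, $\K$ is contained in a pseudo-conic.
\end{theorem}

\begin{proof}
For each $u\neq 0$, let $ZL_u=Q_u$ be a conic containing $A_u$, written as in (\ref{conic}). Then
\begin{equation}\label{quot}
g_i(u)=\frac{Q_u(a_i,b_i)}{L_u(a_i,b_i)}\quad\mbox{for all }i<s.
\end{equation}
We claim that $g_i(u)=u\,g_i(1)$ for all $u\in F$ and all $i<s$. This is clear for $u=0$ and $u=1$, so suppose that $u$ and $v=1-u$ are both non-zero.

Since $g_i(1)=g_i(u)+g_i(v)$, equation (\ref{quot}) shows that the binary quartic form
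$$Q_1L_uL_v-L_1Q_uL_v-L_1L_uQ_v$$
vanishes at the $s-1\geq 5$ points $(a_i,b_i)$. It is therefore the zero polynomial. Non-zero linear forms are prime in $F[X,Y]$, and we have $L_1\nmid Q_1$ and $L_u\nmid Q_u$. It follows that
$$L_1\mid L_uL_v\quad\mbox{and}\quad L_u\mid L_1L_v.$$
If $L_1$ and $L_u$ were not proportional, then both would divide the non-zero linear form $L_v$, which is impossible. After scaling the pair $(L_u,Q_u)$, we may thus assume that $L_u=L_1$.

Now (\ref{quot}) gives
$$g_i(u)-u\,g_i(1)=\frac{(Q_u-uQ_1)(a_i,b_i)}{L_1(a_i,b_i)}\quad\mbox{for all }i<s.$$
By (\ref{norm}), the left-hand side is zero for $i=1,2,3$. So the binary quadratic form $Q_u-uQ_1$ has three distinct zeros on $\PG(1,q^n)$, and is the zero polynomial. The left-hand side is then zero for every $i<s$, which is the claim.

Substituting the claim in (\ref{adj}), we get $\Tr(u\,f_i(t))=\Tr(u\,g_i(1)\,t)$ for all $u,t\in F$, and hence $f_i(t)=g_i(1)\,t$. By (\ref{coord}), this means that $K_i=F(a_i,b_i,g_i(1))$ for $i<s$. Since also $K_s=F(0,0,1)$, the elements of $\K$ correspond to the points of $A_1$. The field reduction of a conic containing $A_1$ is a pseudo-conic containing $\K$.
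\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $n=1$, the statement is the first part of Lemma \ref{size}. For $n\geq 2$, that lemma gives $s\geq 6$. Renumber the elements of $\K$ so that the projection from $K_s$ lies in a Desarguesian spread. Each $A_u$ is an $s$-arc by Lemma \ref{arcs}, and so lies on a conic by Lemma \ref{size}. Theorem \ref{rigid} now applies.
\end{proof}

\begin{remark}\label{strict}
The statement in the introduction of \cite{PV} says ``at least'' where its abstract and its proof have $s>m_2'(q^n)$. The strict inequality is necessary: for $n=1$ the condition on the projection always holds, while a complete arc of size $m_2'(q)$ lies on no conic.
\end{remark}

\begin{remark}
Taking $s=q^n+1$ gives a proof of the theorem of Casse, Thas and Wild \cite{Casse} that does not rely on \cite{Chen}.
\end{remark}

\end{document}
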